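\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ta}{\Omega}
\newcommand{\bo}{\Gamma}
\newcommand{\ps}{\mathcal{M}}
\newcommand{\ma}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{\mathsf{T}}
\newcommand{\Lm}{\mathsf{L}}

\begin{document}

\title{\textbf{Billiards with a nearly flat focusing side:\\ hyperbolicity and islands in the perturbed square}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a square with three dispersing sides and bend the fourth into a focusing arc of curvature $k\ll1$. Bussolari and Lenci expected this billiard to be hyperbolic, and proved that it is once two corridors of length $1/k$ are attached. We show that it suffices to alter the table within distance $Ck$ of two vertices. We also show that this scale is optimal and that the expectation is false. For all but countably many curvatures of the dispersing sides, the unaltered table has an elliptic island for an open and dense set of small $k$, and the island survives every alteration within distance $ck$ of the vertices.
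\end{abstract}

\section{Introduction}

Most hyperbolic billiards in the plane owe their instability to one of two mechanisms. In Sinai's dispersing tables \cite{s}, every collision spreads a beam of trajectories. The defocusing mechanism of Bunimovich \cite{b}, developed further by Wojtkowski \cite{w2}, Markarian \cite{m} and Donnay \cite{d}, admits focusing arcs, provided a beam leaving one has room to pass through its focus. The room required is comparable to the radius of curvature. So the method says nothing about a small table with a nearly flat focusing side.

Bussolari and Lenci \cite{bl} isolated the difficulty in one example. Replace three sides of the unit square by dispersing arcs of curvature $\kappa\in(0,\sqrt2)$ in absolute value, and the fourth by a focusing arc of curvature $k$. Call the result $\ta_k$. The table $\ta_0$ is hyperbolic, and they presumed that $\ta_k$ is too when $k$ is small. They proved hyperbolicity after attaching two corridors of width of order $k$ and length $1/k$. Wound into spirals, the corridors fit in a bounded region, but the perimeter and the number of sides diverge as $k\to0$. Andrade \cite{a} later showed that the billiards of \cite{bl} are Bernoulli.

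More is known when the rest of the boundary is a major circular arc. Bending the chord of such a table into a nearly flat circular arc gives an asymmetric lemon, which is hyperbolic \cite{bzz,jz} and ergodic \cite{fh}. Grigo \cite{g} showed that, for countably many lengths of the chord, specially designed noncircular bendings have stable periodic orbits. To our knowledge the problem of $\ta_k$ has remained open.

\medskip
We answer three questions.
\begin{enumerate}
\item \emph{Can one do without the corridors?} Yes. For every $\kappa$ and all small $k$, there is a hyperbolic table with eight sides of bounded curvature which coincides with $\ta_k$ outside the $Ck$-neighborhoods of two vertices (Theorem \ref{thm-hyp}).
\item \emph{Is $\ta_k$ hyperbolic for all small $k$?} No. For every $\kappa$ outside an explicit countable set, $\ta_k$ has an elliptic island for an open and dense set of small $k$ (Theorem \ref{thm-isl}).
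\item \emph{Could an alteration at a smaller scale work?} No. These islands keep a distance $ck$ from the vertices.
\end{enumerate}

All three answers come from the trajectories that meet the focusing side at an angle of order $k$. As this angle decreases, a diverging beam passes from staying divergent to being fully defocused. In between, unstable directions are sent to stable ones. Our hyperbolic table skips the transition by means of a discontinuity. In $\ta_k$ the transition occurs, and we show that it produces tangencies for a dense set of $k$. The strategy of intersecting two thick Cantor sets is Newhouse's \cite{n}, and the model for our conclusion is Duarte's theorem on the standard map \cite{du}. The additional difficulty here is that the tangencies lie on trajectories passing within $O(k)$ of a corner.

We do not prove that the tables of Theorem \ref{thm-hyp} are ergodic. Nor do we decide what happens in $\ta_k$ for the exceptional $\kappa$, or whether its islands coexist with positive metric entropy, as is now known for the standard map \cite{o,sl}.

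\medskip
Section \ref{sec-prel} fixes the notation and recalls the results we quote. Section \ref{sec-opt} contains estimates for trajectories that avoid the singularities. Section \ref{sec-hyp}, which does not depend on it, constructs the hyperbolic table. Section \ref{sec-gl} studies the nearly tangential passages. The tangencies are found in Section \ref{sec-tan} and the islands in Section \ref{sec-isl}.

\section{Preliminaries}\label{sec-prel}

Write $\kappa=2\sin\psi$, with $0<\psi<\pi/4$. The table $\ta_0$ is the square $[-\frac12,\frac12]\times[0,1]$ minus three discs of radius $1/\kappa$, whose circles pass through the endpoints of the left, top and right sides. The three arcs form $\bo_d$. In $\ta_k$ the bottom side is the arc
\[
\bo_f:\quad y=k\left(\tfrac12x^2-\tfrac18\right)+O(k^3)
\]
of curvature $k$ with the same endpoints. The interior angles of $\ta_0$ are $\pi/2-2\psi$ and $\pi/2-\psi$. Unless otherwise stated, $c,C>0$ depend only on $\kappa$, and $k$ is small.

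Let $\ps$ be the set of outgoing line elements on the dispersing boundary, with the usual coordinates $(s,\alpha)$: arclength and angle with the normal. The first-return map $\ma_k$ preserves $\cos\alpha\,ds\,d\alpha$, and time reversal is $\mathcal R(s,\alpha)=(s,-\alpha)$. A \emph{flight} joins two consecutive collisions. A \emph{step} joins two consecutive dispersing collisions. Step $j$ goes from the $j$-th dispersing collision to the next.

An infinitesimal beam is described by its normal displacement $\xi(t)$, a \emph{Jacobi field}, whose sign we reverse at each collision. A flight of length $\tau$ and a collision act on $(\xi,\xi')$ by
\[
\Tm(\tau)=\begin{pmatrix}1&\tau\\0&1\end{pmatrix},\qquad
\Lm(K)=\begin{pmatrix}1&0\\K&1\end{pmatrix},
\]
where $K=2\kappa/\cos\alpha$ on $\bo_d$ and $K=-2k/\cos\alpha$ on $\bo_f$. The Wronskian of two Jacobi fields is constant. Put $B=\xi'/\xi$, with values $B^-$, $B^+$ before and after a collision. On $\bo_d$,
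\begin{equation}\label{slope}
|\xi|=\cos\alpha\,|ds|,\qquad \frac{d\alpha}{ds}=B^-\cos\alpha+\kappa=B^+\cos\alpha-\kappa .
\end{equation}
All of this can be found in \cite{cm}. We use the following case of Wojtkowski's criterion \cite{w1}.

\begin{theorem}\label{thm-w}
Suppose that almost every trajectory of a billiard meets the dispersing boundary, and that almost everywhere the four entries of the differential of the first-return map are nonzero and of one sign. Then the billiard is hyperbolic: its Lyapunov exponents are nonzero almost everywhere.
\end{theorem}

Reflecting $\ta_0$ in its flat side gives a bounded dispersing table with six sides and no cusps. Its billiard map is a double cover of $\ma_0$. A \emph{u-curve} is a curve in $\ps$ tangent to the image under $D\ma_0$ of the cones $\{ds\,d\alpha\ge0\}$. The singularities of $\ma_0^n$ cut an increasing curve into a number of pieces bounded in terms of $n$. We also need ergodicity and the growth lemma. For tables with corners these come from the work of Sinai \cite{s} and Chernov \cite[\S9]{c}, whose additional expansion hypothesis was proved by De Simoi and T\'oth \cite{dt}; see also \cite{bn}.

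\begin{theorem}\label{thm-gr}
The map $\ma_0$ is ergodic. Moreover, there is $\Lambda>1$ with the following property. If $V$ is a u-curve and $n\ge0$, then $\ma_0^nV$ can be cut, up to a null set, into u-curves $V'$ on which $\ma_0^{-n}$ has distortion at most $C$, and
\[
\sum_{V'}\frac{|\ma_0^{-n}V'|}{|V'|}\le C\left(\Lambda^{-n}+|V|\right).
\]
Here $|\cdot|$ is length, and $C$ depends on a bound for the slope and the curvature of $V$.
\end{theorem}

An \emph{elliptic island} will mean an elliptic periodic orbit with no resonance of order at most four and a nonzero first Birkhoff coefficient. By the KAM theorem \cite{sm}, every neighborhood of it contains a positive measure set of invariant curves with zero Lyapunov exponents. A billiard with an island is therefore neither hyperbolic nor ergodic.

\section{Geometrical optics away from the singularities}\label{sec-opt}

Let $\rho$ denote the distance from a collision point to the nearest vertex. The \emph{margin} of a flight between different sides of $\ta_k$ is the least of the following numbers:
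\begin{itemize}
\item $\rho\cos\alpha$, at both endpoints;
\item $\cos^2\alpha$, at the endpoints on $\bo_d$;
\item the distance from the flight to the discs on which it neither begins nor ends.
\end{itemize}
A flight from $\bo_f$ to itself has margin zero. We write $d_j$ for the least margin in step $j$.

Since there are no cusps, a flight between different sides has length $\tau\ge c\rho$ at both ends. There are also $n_*$ and $\tau_0>0$ such that any $n_*$ consecutive steps of positive margin include one of length at least $\tau_0$. We call such a step \emph{long}.

For a one-parameter family of trajectories, along which $k$ may vary, a dot denotes the derivative in the parameter. We let $w_j$ be $|\dot k|$ plus the largest normal velocity of the trajectory on step $j$. For a Jacobi field $U$, we write $U_j$ for $|U|$ at the $j$-th dispersing collision. Monotone curves in $\ps$ are allowed to be vertical. We decrease $\Lambda>1$ when necessary.

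\begin{lemma}\label{lem-cont}
There are $A,b>0$ such that the following holds for trajectories of $n$ steps whose margins are positive and at least $Ak$.
\begin{itemize}
\item[(a)] If $U$ is initially tangent to a nondecreasing curve, then $U'/U\ge b$ from then on. Hence $U_j\ge c\Lambda^{j-i}U_i$ for $j\ge i$. The time-reversed statement holds for fields finally tangent to a nonincreasing curve.
\item[(b)] Constrain the first point to a nondecreasing curve and the last to a nonincreasing one. Move these curves with speeds at most $v_0$, $v_1$ (in $\alpha$, or in $s$ if they are vertical), and let $k$ vary. As long as the assumption on the margins holds, the trajectory has a unique continuation with the same itinerary, and
\[
w_j\le C\left(|\dot k|+v_0\Lambda^{-j}+v_1\Lambda^{j-n}\right).
\]
\item[(c)] In any family, $|\dot d_j|\le Cw_j$. If $U$ is as in (a) and $j\ge1$, the logarithmic derivatives of $U_j/U_0$, $\cos\alpha_j$ and $B_j^\pm$ are bounded by
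\[
C\Big(|\dot B_0^+/B_0^+|+\sum_{i<j}w_i/d_i\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Initially, and after each dispersing collision, $B\ge\kappa$. A step has bounded length and at most one collision with $\bo_f$, where $|K|\le2/A$. So $B$ stays bounded below if $A$ is large. The growth comes from the long steps.

(c) The endpoints of a flight move with speed at most $Cw/\cos\alpha$, and its direction with speed at most $2w/\tau$. Thus $|\dot\alpha|\le Cw(1/\tau+1/\cos\alpha)$ on $\bo_d$, and $|\dot\alpha|\le Cw/\tau$ on $\bo_f$. The distance to a disc is attained either at an interior point, where it changes with speed at most $w$, or at an endpoint, where it is at least $c\rho$. Consequently $\tau$, $\rho$, $\cos\alpha$ and these distances have logarithmic derivatives $O(w/d)$. Also $\dot K=O(w/d)$ on $\bo_f$. In particular $|\dot d|\le Cw$.

Up to additive errors $O(w/d)$, the quantity $|\dot B/B|$ is multiplied by $(1+\tau B)^{-1}$ in a flight, by at most $1$ on $\bo_d$, and by at most $1+C/A$ on $\bo_f$. For $A$ large this is a contraction over $n_*$ steps. Hence
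\[
|\dot B_j^\pm/B_j^\pm|\le C\Lambda^{-j}|\dot B_0^+/B_0^+|+C\sum_{i<j}\Lambda^{i-j}w_i/d_i .
\]
A flight multiplies $U$ by $1+\tau B$, so summation gives the bound for $U_j/U_0$.

(b) Let $U$ and $S$ be the fields tangent to the initial and the final curve. By (a) they are independent, so the implicit function theorem applies. The motion of $\bo_f$ adds jumps of size $O(|\dot k|)$ to $\xi$ and $\xi'$ at each collision with it. The response to jumps $a_1$ in $\xi$ and $a_2$ in $\xi'$ at one instant is a multiple of $U$ before that instant and of $S$ after it. Since $U'/U\ge b$ and $S'/S\le-b$, its size at that instant is at most $|a_1|+|a_2|/2b$. By (a) it decays exponentially in both directions. The motion of the end curves is treated in the same way. Summing the responses gives the estimate.
\end{proof}

The next two lemmas concern $\ta_0$.

\begin{lemma}\label{lem-marg}
Let $V$ be as in Theorem \ref{thm-gr}. For $j>n_*$ and $\eps>0$,
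\[
|\{z\in V: d_j(z)<\eps\}|\le C\eps\left(\Lambda^{-j}+|V|\right).
\]
\end{lemma}

\begin{proof}
Call \emph{$\eps$-event} any of the following: a collision with $\rho<\eps$; a dispersing collision with $\cos^2\alpha<\eps$; a flight passing within $\eps$ of a disc on which it neither begins nor ends.

If $\rho\cos\alpha<\eps$ at a collision, then that collision or a neighboring one is a $C\eps$-event. This is clear unless $\cos\alpha$ is small and, on $\bo_d$, greater than $\rho$. In that case one of the two flights heads for the nearest vertex and ends within $C\rho\cos\alpha$ of it. So $d_j<\eps$ forces a $C\eps$-event in the $n_*+2$ steps following some long step with index in $[j-n_*-1,j-2]$.

By Theorem \ref{thm-gr}, it suffices to show that, on any u-curve, the points whose first step is long and is followed by such an event have length $O(\eps)$. After a long step, the width $|\xi|$ is at least $c$ times the length element of the curve. The curve splits into a bounded number of pieces of constant itinerary. On each piece $s$ is monotone at every collision. On $\bo_d$ so is $\alpha$, with $|d\alpha|\ge\kappa|ds|$. Hence events of the first two kinds occupy width $O(\eps)$.

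Now discard the boundedly many intervals where some $\rho$ is $O(\eps)$. In what remains, a distance $O(\eps)$ from a flight to a disc is attained at an interior point of the flight. It therefore varies monotonically, at unit rate with respect to the width. So events of the third kind also occupy width $O(\eps)$.
\end{proof}

Let $\Sigma=\{\alpha=0\}\subset\ps$ be the set of perpendicular collisions.

\begin{lemma}\label{lem-cross}
For every $\delta>0$ there is $d_*>0$ with the following property. Every graph in $\ps$ over an $s$-interval of length $\delta$, with slopes in $[\kappa,\kappa+1/\tau_0]$, contains a point whose trajectory reaches $\Sigma$ with margins at least $d_*$.
\end{lemma}

\begin{proof}
By compactness, it suffices to show that each Lipschitz graph $V$ of this kind is crossed at an interior point by a decreasing curve whose points reach $\Sigma$ with margins bounded below. Such a curve also crosses all graphs uniformly close to $V$.

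Choose $z\in V$ at which $V$ is differentiable and the first $2n_*+1$ steps are nonsingular. At the end of the first long step, short nondecreasing segments near $z$ have become u-curves of bounded slope and curvature. So Lemma \ref{lem-marg} applies to them, with constants depending on $z$. It gives $\eta>0$ such that, on each such segment of small length $\ell$, half of the points satisfy
\begin{equation}\label{slow}
d_j\ge\eta\ell\Lambda^{-j/2}\qquad\text{for all }j\ge0 .
\end{equation}
Fix $\eps\ll\eta$, and then $\ell$ small. Using segments parallel to the tangent of $V$ at $z$, we obtain a set $E$ of positive measure whose points satisfy (\ref{slow}) and lie within $\eps\ell$ of $V$. Horizontal segments near a nonsingular point of $\Sigma$ give a similar set $E'$ within $\eps\ell$ of $\Sigma$.

By ergodicity, $\ma_0^ny\in\mathcal RE'$ for some $y\in E$ and arbitrarily large $n$. This trajectory has $d_j\ge\eta\ell\max(\Lambda^{-j/2},\Lambda^{(j-n)/2})$. By Lemma \ref{lem-cont}, we can move its last point onto $\Sigma$ while keeping $s_0$ fixed. We can then vary $s_0$ by $\pm c\eta\ell$, and the margins are at most halved throughout. The initial points describe a decreasing curve, which crosses $V$ because $\eps\ll\eta$.
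\end{proof}

\section{Hyperbolicity}\label{sec-hyp}

Set $h=0.53$, $\Phi=12+2/\kappa$ and $h_1=\Phi+4$. Let $\kappa_1\ge\kappa$ be a large constant, to be chosen in terms of $\kappa$. We alter $\ta_k$ symmetrically at its two lower corners.
\begin{itemize}
\item From the point of the lateral side at height $hk$, draw a segment down to $\bo_f$ whose inner normal is inclined by the angle $k$ above the horizontal. Discard the part of the table behind it. We call this segment a \emph{mirror}.
\item Replace the piece of the lateral side between the heights $hk$ and $h_1k$ by the short dispersing arc of curvature $\kappa_1$ with the same endpoints.
\end{itemize}
The resulting table $\ta_k^*$ has eight sides. Its only focusing side has curvature $k$ and length $1-O(k)$.

\begin{theorem}\label{thm-hyp}
For every $\kappa\in(0,\sqrt2)$ there are $\kappa_1,k_0>0$ such that the billiard in $\ta_k^*$ is hyperbolic for all $0<k<k_0$.
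\end{theorem}

\begin{proof}
A trajectory cannot bounce forever between two nonparallel mirrors, and we will see that steps meeting $\bo_f$ are finite. So every nonsingular trajectory meets the dispersing boundary.

Let $M$ be the transfer matrix of a step, its two end collisions excluded. Let $g_0,g_1\ge\kappa$ be the absolute curvatures at the two ends, divided by the respective $\cos\alpha$. By (\ref{slope}), the differential of the return map is, up to a sign and positive diagonal factors,
\[
\widetilde M=\Lm(g_1)M\Lm(g_0)=\begin{pmatrix}M_{11}+g_0M_{12}&M_{12}\\ M_{21}+g_0M_{22}+g_1M_{11}+g_0g_1M_{12}&M_{22}+g_1M_{12}\end{pmatrix}.
\]
By Theorem \ref{thm-w}, we must show that these entries have one sign. At a collision with $\bo_f$ write $\cos\alpha=k\phi$.

\medskip
(I) \emph{The step misses $\bo_f$.} Then $M=\Tm(\tau)$ and all entries of $\widetilde M$ are positive.

\medskip
(II) \emph{The step meets $\bo_f$ with $\phi>\Phi$.} After this collision the vertical velocity is at least $(\Phi-1)k$, and the mirrors can only increase it. So the particle does not meet $\bo_f$ again, and it is above the mirrors within time $1$. The same holds backward in time. Thus
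\begin{equation}\label{one}
M=\Tm(D_2)\Lm(-2/\phi)\Tm(D_1),
\end{equation}
with $D_1,D_2\le3$. It follows that $M_{11},M_{22}\ge\frac12$, $M_{12}>0$ and $M_{21}>-\kappa$. Again $\widetilde M$ is positive.

\medskip
(III) \emph{The step meets $\bo_f$ with $\phi\le\Phi$.} Consider the maximal run of consecutive collisions with $\bo_f$ containing this one; say it has $n$ collisions. Let $t_1,t_2$ be the lengths of the flights that enter and leave the run. Their other endpoints lie on the lateral boundary, at heights $kY_i$ with
\begin{equation}\label{height}
Y_i=\phi t_i-\tfrac12t_i^2+O(k)\le\tfrac12\phi^2+O(k).
\end{equation}
Call such an endpoint \emph{low} if it is on a mirror, and \emph{high} otherwise. A high endpoint lies on an arc of curvature $\kappa_1$, and the step ends there. Put $D_i=t_i$ in this case.

Now take a low endpoint, and orient time away from the run. The particle arrives with upward slope at least $-k/2+O(k^2)$, and the mirror adds $2k$. So it misses $\bo_f$ and reaches the opposite side at a height between $(3/2-o(1))k$ and $h_1k$. The step ends there, again on an arc of curvature $\kappa_1$. In this case the distance from the run to the end of the step is $D_i=t_i+1+O(k)$. In both cases $g_0,g_1\ge\kappa_1$.

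\smallskip
(III.1) \emph{$n\ge2$.} The chords of the run have length $2\phi\le1+O(k)$, so both endpoints are low by (\ref{height}). Since $\Tm(\phi)\Lm(-2/\phi)\Tm(\phi)=-\Lm(2/\phi)$,
\[
M=(-1)^n\,\Tm(D_2-\phi)\,\Lm(2n/\phi)\,\Tm(D_1-\phi).
\]
As $D_i>\phi$, the entries of $M$, and hence those of $\widetilde M$, have one sign.

\smallskip
(III.2) \emph{$n=1$.} We omit errors $O(k)$. Then $t_1+t_2=1$, and $\phi\ge\frac14$ because $Y_i\ge0$. The matrix $M$ is given by (\ref{one}), its entries are bounded by an absolute constant, and
\[
M_{12}=(D_1+D_2)\Big(1-\frac{\phi_c}{\phi}\Big),\qquad \phi_c=\frac{2D_1D_2}{D_1+D_2}.
\]
If some endpoint is high, then $D_1+D_2\le2$, so $\phi_c\le1$. On the other hand $\phi\ge\sqrt{2h}>1.02$, by (\ref{height}).

If both endpoints are low, then $\phi_c=\frac23(2+t_1t_2)\ge\frac43$. With $t=\max t_i\in[\frac12,1]$, (\ref{height}) gives $\phi\le h/t+t/2\le1.31$.

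In both cases $|M_{12}|$ is bounded below by a positive absolute constant. For $\kappa_1$ large, all entries of $\widetilde M$ have the sign of $M_{12}$.
\end{proof}

\section{The gliding trajectory}\label{sec-gl}

We return to the unaltered table. In $\ta_0$, consider trajectories that run horizontally, just above the bottom, into a corner. In the limit they are reflected at the vertex by the lateral side, by the bottom and, if $\psi>\pi/6$, by the lateral side again. We call the limit the \emph{gliding trajectory}. It is \emph{regular} if $\psi\ne\pi/6$ and, after leaving the vertex, it never meets a vertex and is never tangent to $\bo_d$.

\begin{lemma}\label{lem-reg}
The gliding trajectory is regular unless $10^n\kappa$ is an algebraic integer for some $n\ge0$.
\end{lemma}

\begin{proof}
For any other $\kappa$, there is a non-archimedean absolute value $\|\cdot\|$ on $\mathbb C$ with $\|2\|=\|5\|=1$ and $\|\kappa\|>1$. Also $\kappa\ne1$, that is, $\psi\neq\pi/6$. The radius $R=1/\kappa$ satisfies $\|R\|<1$, and $u=\cot\psi$ satisfies $u^2+1=4R^2$. Composing with complex conjugation if necessary, we may assume $\|u-i\|<1$.

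Translate the square to $[0,1]^2$ and double the table across $y=0$. The six circles have centers $(-\frac u2,\pm\frac12)$, $(1+\frac u2,\pm\frac12)$ and $(\frac12,\pm(1+\frac u2))$. Use the isotropic coordinates $z=x+iy$, $w=x-iy$. Modulo elements of absolute value less than $1$, the $z$-coordinates of these centers are, in order,
\[
0,\ -i;\qquad 1+i,\ 1;\qquad i,\ 1-i .
\]
Their differences have Gaussian norm $1,2,4$ or $5$, hence absolute value $1$. The six numbers are also the $z$-coordinates of the six vertices, and each of these vertices lies on the corresponding circle. By symmetry the same holds for $w$.

Say that a real line is \emph{attached} to the circle with center $(z_c,w_c)$ if it has the form
\[
z-z_c=m(w-w_c)+e,\qquad \|m\|,\|e\|<1,
\]
or the same form with $z$ and $w$ exchanged. By the above, such a line contains no vertex off that circle.

Suppose it meets another of the circles. In coordinates $(a,b)=(z,w)$ centered at the latter, the circle is $ab=R^2$ and the line is $a=mb+e'$, with $\|e'\|=1$. The discriminant $e'^2+4mR^2$ is nonzero, so the line is not tangent. At a point of intersection $(a_0,b_0)$ the reflected line has slope $m'=a_0^2/(b_0^2m)$. There are two possibilities:
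\begin{align*}
&\|b_0\|=\|R\|^2,&&\|a_0\|=1,&&\|1/m'\|=\|mR^4\|;\\
&\|b_0\|=1/\|m\|,&&\|a_0\|=\|mR^2\|,&&\|m'\|=\|m^3R^4\|.
\end{align*}
In the first case $\|b_0-a_0/m'\|<1$, and in the second $\|a_0-m'b_0\|<1$. Either way, the reflected line is attached to the new circle.

Reflecting $y=0$ at the origin in the upper left circle gives the line $z=\big(\frac{u-i}{u+i}\big)^2w$, which is attached to that circle. By induction, each flight of the unfolded gliding trajectory is attached to the circle it leaves. A ray leaving a circle outward never meets it again. So the trajectory meets no vertex and has no tangency.
\end{proof}

\begin{theorem}\label{thm-isl}
Suppose that the gliding trajectory is regular, as it is for all but countably many $\kappa\in(0,\sqrt2)$. Then there are $c,k_0>0$ and an open dense set $\mathcal O\subset(0,k_0)$ such that, for $k\in\mathcal O$, the billiard in $\ta_k$ has an elliptic island at distance greater than $ck$ from the vertices.

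In particular, for $k\in\mathcal O$, no table that coincides with $\ta_k$ outside the $ck$-neighborhoods of its vertices is hyperbolic or ergodic.
\end{theorem}

The proof occupies the rest of the paper. Let $z_*\in\ps$ be the first collision of the gliding trajectory after it leaves the right corner. All its subsequent margins are positive.

Launch a particle to the right from the point of $\bo_f$ with abscissa $x$, at the angle $k\phi$ with $\bo_f$. We keep $(x,\phi)$ in a fixed compact subset of $\{|x|<\frac12,\ \phi\ge\frac12\}$. The particle hits the right side at a height of order exactly $k$, undergoes the same transversal reflections as the gliding trajectory, and then collides at
\begin{equation}\label{psi}
\Psi_k(x,\phi)=z_*+k\,\Theta(x,\phi)+O(k^2).
\end{equation}
This map is analytic in $(x,\phi,k)$, including at $k=0$. The leading term $\Theta=(\Theta^s,\Theta^\alpha)$ is an invertible affine function of the rescaled slope $x+\phi$ and the rescaled height of the initial line. At an abscissa $X$, that height is $H-\frac18$, where
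\[
H(x,\phi)=(x+\phi)(X-x)+\tfrac12x^2 .
\]

We number collisions and steps from $\Psi_k$. From now on $U$ is the Jacobi field $\partial/\partial\phi$. It is tangent to an increasing curve, and $U_0$ is of order $k$. The logarithmic derivatives of $U_0$ and $B_0^+$ are $O(1)$ in $x$ and $O(k)$ in $\phi$.

Let $A_1$ and $N$ be large. An \emph{admissible segment} is a trajectory starting at some $\Psi_k(x,\phi)$, with more than $N$ steps and margins at least $A_1k$, together with an end condition. The end condition is either that the last value of $s$ is fixed, or that the last collision is on $\Sigma$. In the second case we call the segment \emph{perpendicular}. Its \emph{leaf} is the set of $(x,\phi)$ obtained by continuation under the end condition, in the table $\ta_{k'}$ with $k/2\le k'\le2k$.

\begin{lemma}\label{lem-leaf}
There are $X>\frac12$ and $c_*\in\mathbb R$, depending only on $\kappa$, with the following property. Given $\eps>0$, if $A_1$ and $N$ are large and $k$ is small, every leaf is an analytic graph $\phi=p(x,k')$, which extends as long as it stays in the compact set, and
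\[
\partial_xp=-\frac{H_x}{H_\phi}+O(\eps),\qquad k'\,\partial_{k'}p=\frac{c_*-H}{H_\phi}+O(\eps).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem-cont}, the end condition defines a curve $\alpha=\zeta(s,k')$ across the $O(k)$-neighborhood of $z_*$, and the margins change only by $O(k)$. The fields corresponding to $\partial_s$ and $\partial_{k'}$ are bounded. Compare them with the fields obtained by freezing $s$ at the $N$-th collision instead. Each difference is a Jacobi field that vanishes at collision $0$ and is bounded at collision $N$. By Lemma \ref{lem-cont}(a), the derivatives of $\zeta$ differ by $O(\Lambda^{-N})$.

With the $N$-th collision frozen, these derivatives depend continuously on the initial point and on $k'$. Applied to the gliding trajectory, the comparison shows that they converge as $N\to\infty$, to limits $\zeta_1\le-\kappa$ and $\zeta_2$. Applied to an admissible segment, it gives $\partial_s\zeta=\zeta_1+O(\eps)$ and $\partial_{k'}\zeta=\zeta_2+O(\eps)$.

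A beam of slope $\zeta_1$ is convergent at $z_*$. Hence it is convergent before the corner, where it aims at some abscissa $X>\frac12$. Therefore $\Theta^\alpha-\zeta_1\Theta^s=c_1H+c_2$ with $c_1\neq0$. Differentiating the equation $\Psi^\alpha_{k'}=\zeta(\Psi^s_{k'},k')$ and using (\ref{psi}) gives the claim, with $c_*=(\zeta_2-c_2)/c_1$.
\end{proof}

The past of $(x,\phi)$ is the mirror image of the future of $(-x,\phi)$. So, given a leaf $p$ near $x_0$ and a leaf $q$ near $-x_0$, we study the gap
\[
G(x,k')=p(x,k')-q(-x,k').
\]
The level curves of $H(x,\phi)$ and $H(-x,\phi)$ have slopes $\frac{\phi}{X-x}-1$ and $1-\frac{\phi}{X+x}$. They are tangent at $(x_0,\phi_0)$ if $\phi_0=X-x_0^2/X$. There the second derivative of their difference is $6x_0/(X^2-x_0^2)$. Moreover $H(\pm x_0,\phi_0)=X^2-\frac32x_0^2\pm x_0^3/X$, so
\begin{equation}\label{speed}
\frac{c_*-H(x_0,\phi_0)}{X-x_0}-\frac{c_*-H(-x_0,\phi_0)}{X+x_0}=\frac{x_0\,(2c_*-2X^2+x_0^2)}{X^2-x_0^2}.
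\end{equation}
Fix $x_0>0$ so small that $\phi_0>\frac12$ and (\ref{speed}) is nonzero. Put $I=[x_0-\beta,x_0+\beta]$. We choose the remaining constants in the order
\[
\beta\ll1,\quad r_0\ll\beta^2,\quad\eps\ll r_0,\quad A_1\gg1,\quad\eta\ll1,\quad A_2\gg A_1/\eta,\quad N\gg1,
\]
and finally $k_0$. From now on, segments start at $(\pm x_0,\phi)$ with $|\phi-\phi_0|\le r_0$. Statements about $x_0$ and $I$ apply equally to $-x_0$ and $-I$. Define
\[
\Delta(p,q)=\min_{x\in I}G(x,k).
\]
Lemma \ref{lem-leaf} and the computations above have two consequences. First, for $k'/k$ close to $1$,
\begin{equation}\label{unfold}
G(\cdot,k')\text{ has no minimum on }\partial I,\qquad |\partial_{k'}G|\ge c/k\ \text{ on }I .
\end{equation}
Second, if $p$ and $q$ start at $\phi$ and $\phi'$, then
\begin{equation}\label{base}
|\Delta(p,q)-(\phi-\phi')|\le r_0/5 .
\end{equation}

We also need a comparison of leaves at small scales. Say that an admissible segment has \emph{depth $r$} if $rU_j\ge2k$ at its last collision.

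\begin{lemma}\label{lem-lip}
Let $p,\tilde p$ be the leaves, for $k'=k$, of two admissible segments of depth $r\le r_0$ starting at $\phi,\tilde\phi$. Put $\delta=\max(|\phi-\tilde\phi|,r)$. Then on $I$
\[
|p(x)-\tilde p(x)-(\phi-\tilde\phi)|\le\delta/100 .
\]
\end{lemma}

\begin{proof}
Let $S$ be the field $d/dx$ along a leaf. Lemma \ref{lem-cont}(b) gives $w_j\le Ck\Lambda^{-j}$ for this family, so $\sum w_j/d_j\le C$. By part (c), all the $U_j$ and $\cos\alpha_j$ are constant along a leaf up to factors $1+O(\beta)$.

Let $n\ge N$ be the least index with $\delta U_{n+1}>k$ at $(x_0,\phi)$. Consider the vertical segments of radius $2\delta$ centered on $p$. If $n>N$, their width at collision $j\le n$ is $O(k\Lambda^{j-n})$, whereas the margins are at least $A_1k/2$. If $n=N$, their widths tend to zero with $k$, whereas the margins do not. In both cases Lemma \ref{lem-cont}(c) shows that the strip $|\phi-p(x)|\le2\delta$ has a single itinerary up to collision $n$. It also shows that on this strip
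\[
\partial_\phi s_n=D\,(1\pm10^{-3})
\]
for a constant $D$, where $|D|$ is the value of $U_n/\cos\alpha_n$ at $(x_0,\phi)$.

By the assumption on the depth, both segments extend beyond collision $n$. Also $\delta U_{n+1}\ge k/2$ at $(x_0,\tilde\phi)$. Otherwise the preceding argument, centered at $\tilde\phi$, would contradict the choice of $n$.

The Wronskian of $U$ and $S$ is $O(k^2)$ at collision $0$. Since $U'/U\ge b$ and $S'/S<0$, its value just after collision $n$ is at least $cS_nU_{n+1}$. Hence, along either leaf,
\[
S_n\le Ck\delta\le C\Lambda^{-N}\delta\,U_n .
\]
So $s_n$ varies by at most $10^{-3}\delta|D|$ along $p$, and likewise along $\tilde p$ as long as it stays in the strip. Comparing $s_n$ at $(x,p(x))$ and $(x,\tilde p(x))$ gives the stated inequality, which in turn keeps $\tilde p$ in the strip.
\end{proof}

\section{Persistent tangencies}\label{sec-tan}

Put $\lambda=\log(1/k)$ and $\theta=e^{-\lambda^4}$; we omit integer parts. An interval $J$ of values of $\phi$ over $x_0$, of radius $r$, is a \emph{window} if the following holds for some $n\ge N$.
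\begin{itemize}
\item[(W1)] Every point of $J$ has $d_j\ge A_1k$ for $j\le n+n_*$. The center has $d_j\ge\lambda^{-11}$ for $n-2\le j\le n+n_*$, and its step $n-1$ is long.
\item[(W2)] At the center, $r\sum_{j\le n+n_*}U_{j+1}/d_j\le k^{0.6}$.
\item[(W3)] At the center, $rU_n\ge A_2k$.
\end{itemize}
Choose $N$ so that step $N-1$ of the gliding trajectory is long, with room to spare. Since that trajectory is regular, $[\phi_0-r_0,\phi_0+r_0]$ is a window with $n=N$, for $N$ large and $k$ small.

\begin{lemma}\label{lem-win}
Let $J$ be a window of radius $r$.
\begin{itemize}
\item[(a)] The centers of windows of radius $\theta r$ contained in $J$, with index greater than $n$, fill at least $4/5$ of $J$.
\item[(b)] Some point of $J$ starts a perpendicular admissible segment of depth $r/100$.
\end{itemize}
\end{lemma}

\begin{proof}
By (W2) and Lemma \ref{lem-cont}(c), all points of $J$ have the same itinerary up to step $n+n_*$. The corresponding $d_j$, $U_j$, $\cos\alpha_j$, $B_j^\pm$ are constant on $J$ up to factors $1+O(k^{0.6})$. So the $n$-th collisions form a graph $V$ with slopes in $[\kappa,\kappa+1/\tau_0]$, over an $s$-interval of length $\ell$, where
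\[
A_2k/\cos\alpha_n\le\ell\le Ck^{0.6}.
\]
Its tangent segment $V_0$ at the center lies within $O(k^{1.2})$ of it. For the rest of the proof we count steps from $V$.

The segment $V_0$ is a u-curve. Indeed, the unstable cone is given by
\[
\tau\le1/B^-\le\tau+\cos\alpha_-/\kappa,
\]
where $\tau$ and $\alpha_-$ are the length and the initial angle of the preceding step. Our beam begins that step with $c\lambda^{-11}\le1/B^+\le\cos\alpha_-/2\kappa$. So the inequalities hold with room $c\lambda^{-11}$, while passing from $(V,k)$ to $(V_0,0)$ changes their terms by $O(k^{1/2})$. For the same reason, the first $n_*+1$ steps from $V_0$ in $\ta_0$ have margins at least $\lambda^{-11}/2$.

Consider a trajectory of $\ta_0$ starting on $V_0$, outside its two outer hundredths, with margins at least $\eta\ell/2$. Deform $(V_0,0)$ linearly into $(V,k)$, keeping the last value of $s$, or of $\alpha$, fixed. By Lemma \ref{lem-cont}, $w_j\le Ck$. As $A_2\gg A_1/\eta$, the margins are at most halved and stay above $2A_1k$, and the initial point moves by less than $\ell/1000$. We call the result the \emph{transfer} of the trajectory.

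\medskip
(a) Let $\eps_j=\min(\eta\ell\Lambda^{j/2},\lambda^{-10})$. By Lemma \ref{lem-marg}, the fraction of $V_0$ on which $d_j<\eps_j$ for some $j\le\lambda^5$ is at most $C\eta+C\lambda^{-5}\le1/20$. Transfer the other trajectories, with the last $s$ fixed. This map of initial points is injective, because the deformation can be undone uniquely. Its derivative is the ratio of the values of $ds_{\rm last}/ds_0$ before and after the deformation. By Lemma \ref{lem-cont}(c), the ratio is within $1/100$ of $1$, since
\[
\sum_{j\le\lambda^5}k/\eps_j\le C/(\eta A_2)+Ck\lambda^{15}.
\]
Thus $4/5$ of $J$ consists of points, away from its ends, for which $d_j\ge\eps_j/2$ in $\ta_k$ for all $j\le\lambda^5$.

Fix such a point. One step multiplies $U$ by at most $C/\min(d_{j-1},d_j)$. So $\theta rU_j\le e^{-\lambda^4/2}$ for $j\le2\lambda^2$. From step $\lambda^2$ on, the margins are at least $\lambda^{-10}/2$, and each step multiplies $U$ by at most $C\lambda^{10}$. By Lemma \ref{lem-cont}(a), $\theta rU_j$ reaches $k^{0.9}$ before step $\lambda^5/2$. Take as the new index the first subsequent collision preceded by a long step.

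Condition (W3) is then clear. In (W2), the steps before $V$ contribute at most $2\theta k^{0.6}$. The next $\lambda^2$ steps contribute at most $\lambda^2e^{-\lambda^4/2}/k$, and the others at most $k^{0.9}\lambda^C$. So (W2) holds. It extends the bounds on the new margins from the center to the whole new window, which gives (W1).

\medskip
(b) By Lemma \ref{lem-marg}, for a small constant $\delta_0$, some point in the middle half of $V_0$ satisfies
\[
d_j\ge\max\big(\eta\ell,\ \delta_0\Lambda^{(j-\lambda^2)/2}\big)\qquad\text{for }j\le\lambda^2+n_* .
\]
Stop at a collision with index in $[\lambda^2,\lambda^2+n_*]$ preceded by a long step. Vary its coordinate $s$ over an interval of length $c\delta_0$, keeping the first point on $V_0$. By Lemma \ref{lem-cont}, the margins are at most halved and the first point moves by $o(\ell)$. The last points describe a graph to which Lemma \ref{lem-cross} applies, with $\delta$ independent of $k$.

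We obtain a trajectory of $\ta_0$ from $V_0$ to $\Sigma$ with margins at least $\min(\eta\ell/2,d_*)=\eta\ell/2$. Its transfer, with the last $\alpha$ fixed, completes the required segment. The depth follows from (W3).
\end{proof}

\begin{proposition}\label{prop-tan}
For every $k<k_0$ there are perpendicular admissible segments, starting over $x_0$ and $-x_0$, whose leaves have $|\Delta(p,q)|$ arbitrarily small.
\end{proposition}

\begin{proof}
Let $r_m=\theta^mr_0$. Take windows $J$ over $x_0$ and $J'$ over $-x_0$, of radius $r_m$ and with centers $\phi_m$, $\phi_m'$. Call them \emph{matched} if
\begin{equation}\label{match}
|\Delta(p,q)-(\phi-\phi_m)+(\phi'-\phi_m')|\le r_m/5
\end{equation}
for the leaves of all admissible segments of depth $r_m/100$ starting at $\phi\in J$ and $\phi'\in J'$. By Lemma \ref{lem-win}(b), a matched pair gives perpendicular segments with $|\Delta|\le3r_m$. By (\ref{base}), a matched pair exists for $m=0$. It remains to pass from $m$ to $m+1$.

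Let $E\subset J$ and $E'\subset J'$ be the sets of centers given by Lemma \ref{lem-win}(a), and put $r=r_{m+1}/100$. Each of their points starts an admissible segment of depth $r$. Choose maximal $r$-separated subsets of $E$ and $E'$, and one such leaf for each chosen point. Interpolate these leaves linearly in the starting point, and extend by vertical translation beyond the extreme ones.

This defines $\Delta(\phi,\phi')$ on all of $J\times J'$. By Lemma \ref{lem-lip}, its difference quotients lie in $[0.99,1.01]$ with respect to $\phi$, and in $[-1.01,-0.99]$ with respect to $\phi'$. In particular (\ref{match}) holds everywhere, with $r_m/4$ in place of $r_m/5$.

So for $|\phi-\phi_m|\le r_m/2$ the equation $\Delta=0$ has a unique solution $\phi'=\omega(\phi)\in J'$. The function $\omega$ is increasing, with difference quotients at least $0.98$. The part of $E$ in its domain has measure at least $0.6\,r_m$. The image of that part has measure at least $0.58\,r_m$, whereas $|J'\setminus E'|\le0.4\,r_m$. Hence $\Delta$ vanishes at a point of $E\times E'$.

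Let $\phi_{m+1},\phi'_{m+1}$ be the chosen points nearest to this zero. Their leaves have $|\Delta|\le3r$. By Lemma \ref{lem-lip}, the windows centered at them are matched.
\end{proof}

\section{Elliptic islands}\label{sec-isl}

\begin{proof}[Proof of Theorem \ref{thm-isl}]
Fix $k<k_0$ and take leaves as in Proposition \ref{prop-tan}. By (\ref{unfold}), there is $k_*$, as close to $k$ as we like, such that $\min_IG(\cdot,k_*)=0$. The minimum is attained at an interior point $x_*$. Since $G(\cdot,k_*)$ is analytic and not identically zero, it has a zero of some even order $2m$ at $x_*$. We show that $k_*$ is an endpoint of an open interval of parameters with an island. The union of these intervals, intersected with $(0,k_0)$, is the required set $\mathcal O$.

The trajectory through $(x_*,p(x_*,k_*))$ begins and ends on $\Sigma$. Near its endpoints use the coordinates $(s,y)$, with $y=\sin\alpha$ and $s$ measured from the endpoint. Put $\mu=k'-k_*$, and let $M_\mu$ be the analytic area-preserving map that follows this itinerary in $\ta_{k'}$.

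Let $g(s,\mu)$ be the $y$-component of $M_\mu(s,0)$. The first part of the itinerary takes $\{y=0\}$ to the graph of $q(-x,k')$, and the second takes the graph of $p$ to $\{y=0\}$. So $g$ equals $G$, up to a nonvanishing factor and a change of variable. Thus
\[
g=c_1s^{2m}+c_2\mu+O(|s|^{2m+1}+|\mu s|+\mu^2),\qquad
DM_0(0,0)=\begin{pmatrix}a_1&a_2\\0&1/a_1\end{pmatrix},
\]
with $c_1c_2\ne0$.

We claim that $a_2\ne0$. Let $U_h,U_v$ be the Jacobi fields that are horizontal and vertical at the first endpoint. Let $S_h,S_v$ be those at the last. None of them vanishes between its own endpoint and the collision at $x_*$, by Lemma \ref{lem-cont}(a) and because the corner reflections are transversal. So the order of the values of $B$ is preserved within each pair. Also, $U_h$ is proportional to $S_h$. Just after the collision at $x_*$ we therefore have
\[
B(U_v)>B(U_h)=B(S_h)>B(S_v).
\]
So $U_v$ is not proportional to $S_v$, which means $a_2\ne0$.

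After a perpendicular collision a trajectory retraces itself. The return map near our periodic orbit is therefore $P_\mu=\mathcal RM_\mu^{-1}\mathcal RM_\mu$. Equivalently, $P_\mu(s,y)=(s',y')$ means
\[
M_\mu(s',-y')=\mathcal RM_\mu(s,y).
\]
We use the usual rescaling for a saddle-center bifurcation. For small $\delta>0$ set
\[
\mu=-\frac{c_1}{c_2}\,\delta^{2m},\qquad s=\delta u,\qquad y=\delta^{m+1/2}v,\qquad \nu=\delta^{m-1/2}.
\]
The two components of the equation become
\[
u'=u+\nu\Big(\frac{2a_2}{a_1}\,v+o(1)\Big),\qquad
v'=v+\nu\Big(2a_1c_1(u^{2m}-1)+o(1)\Big),
\]
where $o(1)\to0$ with $\delta$, uniformly on bounded complex domains.

This is an area-preserving approximation to the time-$\nu$ map of a system $\ddot u=-W'(u)$, with $W'$ a nonzero multiple of $u^{2m}-1$. One of the equilibria $u=\pm1$ is a center. The first Birkhoff coefficient of the flow there is a nonzero multiple of
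\[
3W''W''''-5(W''')^2=-(2m-1)(4m+1)(W'')^2\ne0 .
\]
For all small $\delta$, then, $P_\mu$ has an elliptic fixed point nearby. Its rotation angle is of order $\nu$, so it has no resonance of order at most four. Its first Birkhoff coefficient, divided by $\nu$, converges to that of the flow, and so is nonzero. This is an elliptic island.

Finally, in the two corner passages next to $x_*$, the orbit hits the lateral sides at heights of order exactly $k'$, and the adjacent reflections are transversal. All other steps have margins at least $Ak'$. So the orbit stays at distance greater than $ck'$ from the vertices.
\end{proof}

\end{document}
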